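\documentclass[reqno,11pt,centertags]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\pd}{\partial}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\KdV}{KdV}
\DeclareMathOperator{\per}{per}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
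\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{KdV hierarchy via Darboux shifts of characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Eichinger, VandenBoom and Yuditskii which identifies the KdV hierarchy on reflectionless Schr\"odinger operators with linear flows on the character group of the resolvent domain. A Darboux transformation at a negative energy $z$ shifts the character by half the periods of the Green function with pole at $z$. We differentiate this identity in $z$ and expand it at $z=-\infty$. The coefficients are the equations for the Baker--Akhiezer function, in the space variable and in all the times. The proof uses neither finite-gap theory nor finite-gap approximation, and it replaces the entropy condition of the original theorem by the Widom condition.
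\end{abstract}

\section{Introduction}

This paper concerns the initial value problem for the $k$-th equation of the Korteweg--de Vries hierarchy,
\begin{equation}\label{kdv}
\pd_tV=\KdV_k(V),\qquad V(\cdot,0)=V_0,\qquad k\ge1 .
\end{equation}
To define the right-hand side, substitute a formal series $r=1+\sum_{n\ge1}r_nz^{-n}$ into
\begin{equation}\label{gd}
2rr''-(r')^2-4z=4(V-z)r^2 .
\end{equation}
This determines the Gelfand--Dikii polynomials $r_1=V/2$, $r_2=(3V^2-V'')/8,\dots$ recursively \cite{GD,GH}, and
\[
\KdV_k(V)=\tfrac12r_k'''-2Vr_k'-V'r_k;\qquad\text{thus}\quad \KdV_1(V)=\tfrac14V'''-\tfrac32VV'.
\]
The Weyl functions of $-\pd_x^2+V$ are $m_\pm=\pm\psi_\pm'(0)/\psi_\pm(0)$, where $\psi_\pm$ are the eigensolutions that are square integrable at $\pm\infty$. The operator is \emph{reflectionless} on $E$ if $m_-=-\overline{m_+}$ a.e.\ on $E$. A set $E$ is \emph{homogeneous} if, for some $c>0$, $|E\cap(\xi-s,\xi+s)|\ge cs$ for all $\xi\in E$ and $s>0$.

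\begin{theorem}\label{t:intro}
Let $V_0$ be continuous and bounded below. Suppose that $-\pd_x^2+V_0$ is reflectionless on its spectrum $E$, that $E$ is homogeneous with $\min E=0$, and that
\[
\int_{\bbR_+\setminus E}\dd\xi^{k+\frac32}<\infty .
\]
Then \eqref{kdv} has a global classical solution, uniformly almost periodic in $(x,t)$.
\end{theorem}

Eichinger, VandenBoom and Yuditskii \cite{EVY} proved this under an additional entropy condition on the density of states. (They state it for ergodic families, which they reduce to the reflectionless case by Kotani theory.) It follows from their Main Theorem, a functional model for the Lax pairs of the hierarchy. Our purpose is to give a simpler proof of that theorem, which is Theorem \ref{t:main} below.

The proof in \cite{EVY} starts from the inverse spectral theory of \cite{SY95}. It obtains the flow in $x$ by passing from discrete Fourier series to a Fourier integral. It obtains the flows in $t$ as limits of finite-gap solutions, and identifies the limiting equations through asymptotics of canonical products, which is where the entropy condition enters. Finite-gap approximation is also the route to the linearization of KdV in \cite{BDGL,DLS}. Zhang's recent treatment of the NLS hierarchy \cite{Zh} solves Toeplitz systems for finitely many gaps and passes to the limit. For uniqueness of solutions see \cite{BDGL,LY}, and for a different construction of the flows see \cite{Ko}.

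We keep the spectrum fixed, and derive all the flows, including the one in $x$, from the identity
\[
m_+(\la,\al)-m_+(z,\al)=d_z(\la)\,\frac{e(\la,\al-\delta_z)}{e(\la,\al)},\qquad z<0 .
\]
Here $e(\cdot,\al)$ is the canonical product with character $\al$, the function $d_z$ is built from the Green function $G(\cdot,z)$, and $\delta_z$ is its character. The left side is smooth in $z$. Hence $e$ can be differentiated in $\al$ along the tangent to the curve $\delta_z$. As $z\to-\infty$, this tangent is a generating function for the frequencies of the hierarchy, because $\pd_zG$ is a generating function for the Abelian integrals. It only remains to compare coefficients.

Generating the hierarchy by infinitesimal Darboux transformations is a classical idea. It is McKean's ``addition'' \cite{McK}, and it also appears in Miwa's shifts \cite{Mi}, in Mumford's derivation of KdV from Fay's identity \cite[Ch.~IIIb]{Mu}, and in the commuting flows of Killip and Vi\c{s}an \cite{KV}. The identity above is proved by the factorization method of Sodin and Yuditskii \cite{SY97}. The case $z=0$ is in \cite[\S2.2]{EVY}, and up to normalization the case $z<0$ can be read off from two formulas for a reproducing kernel in \cite[\S\S2--3]{Yu20}. Our contribution is the observation that this identity suffices for the whole theorem. We also keep two short arguments from \cite{EVY} and give them in full: the auxiliary function $Z$ in Lemma \ref{l:exp}, and the computation of the reproducing kernel in \S\ref{s:fourier}.

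The rest of this section contains the definitions, the quoted results and the main theorem. Section 2 proves the identity, Section 3 derives the differential equations from it, and Section 4 turns them into operator identities.

\subsection{Abelian integrals on an infinitely connected domain}

Let $E=\bbR_+\setminus\bigcup_{j}(a_j,b_j)$, $0<a_j<b_j$, have no isolated points, and let $G$ be the Green function of $\cS_+=\bbC\setminus E$. We write $\bbR_-=(-\infty,0)$ and $\mu=\sqrt\la$, with $\Im\mu>0$ off $\bbR_+$. The hypotheses are the following.
\begin{description}
\item[\rm(R)] $\cS_+$ is regular: $G(\cdot,\la_0)$ vanishes continuously on the boundary.
\item[\rm(PW)] $\sum_j\max_{[a_j,b_j]}G(\cdot,-1)<\infty$.
\item[\rm(DCT)] If $F$ is single-valued and of Smirnov class in $\cS_+$, and $\oint_E|F|\frac{|\dd\xi|}{1+\xi}<\infty$, then $F(\la)=\frac1{2\pi i}\oint_E\frac{F(\xi)}{\xi-\la}\dd\xi$ in $\cS_+$.
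\item[\rm($k$-GLC)] $\int_{\bbR_+\setminus E}\dd\xi^{k+\frac12}<\infty$.
\end{description}
The integral $\oint_E$ runs over both sides of $E$, with $\cS_+$ on the left. The terms ``outer'', ``Blaschke product'' and ``Smirnov class'' refer to the lift to the universal covering; see \cite{Ha}.

The group $\Ga=\pi_1(\cS_+,-1)$ is freely generated by loops $\gamma_j$ that meet $\bbR$ only at $-1$ and at one point of $(a_j,b_j)$. So its character group is the compact torus $\Ga^*=(\bbR/\bbZ)^\infty$, on which $\bbR^\infty$ acts by translation. Both carry the product topology. A multivalued function has character $\al$ if continuation along $\gamma$ multiplies it by $e^{2\pi i\al(\gamma)}$. Such functions are single-valued on the universal Abelian covering $\cR$ of $\cS_+$. We fix a copy of $\bbC\setminus\bbR_+$ in $\cR$, and values at $\la<0$ are taken there. The character of $\mu$ is denoted by $\fj$; note that $-\fj=\fj$.

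If $u=\Im\vartheta$ is single-valued and harmonic near the loops, let $\per u\in\bbR^\infty$ be the sequence of increments of the analytic function $\vartheta/2\pi$ along the $\gamma_j$. For $0\le n\le k$ put
\begin{equation}\label{Mn}
M^{(n)}(\la)=\Im\mu^{2n+1}+\frac1\pi\int_{\bbR_+\setminus E}G(\xi,\la)\,\dd\xi^{n+\frac12},\qquad \eta^{(n)}=\per M^{(n)} .
\end{equation}
Lemma \ref{l:green} shows in passing that $M^{(n)}$ is harmonic in $\cS_+$. The \emph{generalized Abelian integral} $\theta^{(n)}$ is the analytic function on $\cR$ with imaginary part $M^{(n)}$ that equals $iM^{(n)}$ on $\bbR_-$. The index $n=0$ is omitted.

It is classical that $M$ is the Martin function of $\cS_+$ at infinity \cite[p.~407]{Koo}, \cite{EY}. It is positive, vanishes continuously on $E$, has exactly one critical point $c_j$ in each gap, and
\begin{equation}\label{comb}
\frac{\dd\theta}{\dd\la}=\frac1{2\mu}\prod_j\frac{\la-c_j}{\sqrt{(\la-a_j)(\la-b_j)}} .
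\end{equation}
In products of this kind each factor is normalized to be $1$ at infinity.

\subsection{Canonical products and the functional model}

A \emph{divisor} is a sequence $D=\{(\la_j,\ep_j)\}$ with $\la_j\in[a_j,b_j]$ and $\ep_j=\pm1$, the sign being ignored at the ends of the gap. The divisors form a product of circles $\cD(E)$. For real $\xi$, let $\Phi_\xi$ be the analytic function on $\cR$ with modulus $e^{-G(\cdot,\xi)}$ that is positive just to the left of $0$. It is a Blaschke product, and $\Phi_\xi=1$ for $\xi\in E$. Put
\begin{equation}\label{e}
e(\cdot,D)=\Bigl(\prod_j\frac{(\la-\la_j)\Phi_{c_j}}{(\la-c_j)\Phi_{\la_j}}\Bigr)^{1/2}\prod_j\Phi_{\la_j}^{\frac{1+\ep_j}2},\qquad e>0\ \text{on }\bbR_- .
\end{equation}
By (PW), Harnack's inequality and $\sum(b_j-a_j)<\infty$, the products converge locally uniformly on $\cR$, uniformly in $D$. With (R), this shows that $e$ is analytic on $\cR$ and jointly continuous on $\cR\times\cD(E)$. Let $\al(D)$ be its character.

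By a Herglotz function we mean an analytic self-map of the upper half-plane, extended by $f(\bar\la)=\overline{f(\la)}$. Let $\cB$ be the multiplicative group of functions that are an outer function times a quotient of Blaschke products, up to a constant factor. Its elements without poles are of Smirnov class. Apart from classical function theory and Weyl theory, we quote only the following facts about Widom domains. They involve no differential operators, and the second is needed even to state the main theorem.

\begin{theorem}[Sodin--Yuditskii]\label{t:SY}
Assume {\rm(R)} and {\rm(PW)}.
\begin{itemize}
\item[\rm(i)] Harmonic measure is equivalent to Lebesgue measure on $E$. A Herglotz function that is meromorphic in $\cS_+$, with at most one pole in each gap and no other poles, belongs to $\cB$.
\item[\rm(ii)] If {\rm(DCT)} holds, the Abel map $D\mapsto\al(D)$ is a homeomorphism of $\cD(E)$ onto $\Ga^*$.
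\end{itemize}
\end{theorem}

For (i) see \cite[\S1.2]{VY} and \cite[Theorem D]{SY97}, or \cite[\S3]{Ch}; the substitution $\la\mapsto-1/(\la+1)$ reduces our setting to theirs. Part (ii) is from \cite{SY97}, and is stated in this form in \cite[Theorem 2.2]{Yu20}, with an Abel map that differs from ours by a fixed translation. From now on we write $e(p,\al)$ for $e(p,D)$, where $p\in\cR$ and $\al=\al(D)$, and likewise for other functions of $D$.

Let $H^2(\al)$ be the Hilbert space of Smirnov class functions with character $\al$ and $\|f\|^2=\frac1{2\pi}\oint_E|f|^2\frac{\dd\theta}{\dd\xi}\dd\xi<\infty$. The Fourier series over the deck group of $\cR$,
\begin{equation}\label{F1}
f(p,\al)=\sum_{\gamma}F(\gamma p)e^{-2\pi i\al(\gamma)},
\end{equation}
identifies the Hardy space of $\cR$ with $\int_{\Ga^*}H^2(\al)\,\dd\al$ \cite{Yu01}. Since $\theta^{(k)}(\gamma p)=\theta^{(k)}(p)+2\pi\eta^{(k)}(\gamma)$, one sees term by term that \eqref{F1} turns multiplication by $\la$ and by $\theta^{(k)}$ into the operators $\la$ and $\theta^{(k)}+i\pd_{\eta^{(k)}}$. Here $\pd_v$ is the derivative in $\al$ along $v\in\bbR^\infty$. The main theorem computes these two operators under the second Fourier transform
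\begin{equation}\label{F2}
(\cF_\al\hat f)(p)=\int_0^\infty e^{i\theta(p)x}e(p,\al-\eta x)\hat f(x)\,\dd x .
\end{equation}

\subsection{The KdV hierarchy in the functional model}

Let $W_0^n$ be the closure of $C_c^\infty(0,\infty)$ in the Sobolev space $W^{n,2}(\bbR_+)$.

\begin{theorem}[Main Theorem]\label{t:main}
Let $k\ge1$, and assume {\rm(R)}, {\rm(PW)}, {\rm(DCT)} and {\rm($k$-GLC)}.

{\rm(a)} There are continuous functions $\chi_0,\dots,\chi_{2k}$ on $\Ga^*$ such that, uniformly in $\al$,
\begin{equation}\label{chi}
\frac{e(\la,\al+\fj)}{e(\la,\al)}=1+\sum_{n=0}^{2k}\frac{\chi_n(\al)}{\mu^{n+1}}+o(\mu^{-2k-1}),\qquad\la\to-\infty .
\end{equation}
Define $\cA_0=1,\cA_1,\dots,\cA_k$ by
\begin{equation}\label{An}
\Bigl(1+\sum_{n=1}^k\chi_{2n-1}s^n\Bigr)\sum_{n=0}^k\cA_ns^n=1+O(s^{k+1}),
\end{equation}
and put $A_n^\al(x)=\cA_n(\al-\eta x)$, $V^\al=2A_1^\al$. Then $\cA_n$ has $2(k-n)+1$ continuous derivatives along $\eta$. Hence
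\[
L_\al=-\pd_x^2+V^\al,\qquad P_\al^{(k)}=i\sum_{n=0}^kL_\al^{k-n}\Bigl(A_n^\al\pd_x+\frac32(A_n^\al)'\Bigr)
\]
are differential operators with bounded continuous coefficients.

{\rm(b)} The map $\cF_\al:L^2(\bbR_+)\to H^2(\al)$ is unitary, and
\begin{align}
\la\,\cF_\al\hat f&=\cF_\al L_\al\hat f,\label{op1}\\
\bigl(\theta^{(k)}+i\pd_{\eta^{(k)}}\bigr)\cF_\al\hat f&=\cF_\al\bigl(i\pd_{\eta^{(k)}}+P_\al^{(k)}\bigr)\hat f\label{op2}
\end{align}
on $\cR$. In \eqref{op1}, $\hat f\in W_0^2$. In \eqref{op2}, $\hat f=\hat f(\cdot,\al)\in W_0^{2k+1}$ is any family that is differentiable along $\eta^{(k)}$ in $L^2(\bbR_+)$.

{\rm(c)} If {\rm($(k+1)$-GLC)} holds, then
\begin{equation}\label{lax}
i\pd_{\eta^{(k)}}L_\al=[L_\al,P_\al^{(k)}]=i\KdV_k(V^\al).
\end{equation}
Thus the evolution defined by this Lax pair is $t\mapsto L_{\al-\eta^{(k)}t}$.
\end{theorem}

\begin{remark}
In place of (PW), \cite{EVY} assumes the entropy condition (PW$_M$), namely $\sum M(c_j)<\infty$. This implies (PW) by Remark \ref{r:pw}, so Theorem \ref{t:main} contains the Main Theorem of \cite{EVY}. There the left side of \eqref{chi} is written through the Weyl function, as in \eqref{ratio}, and \eqref{An} is written as a triangular system. The domains in (b) are left implicit there; the vanishing at $x=0$ removes boundary terms.
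\end{remark}

\begin{proof}[Proof of Theorem \ref{t:intro}]
Homogeneity implies (R), (PW) and (DCT) \cite{SY95,SY97}, and it is used only for this. By Proposition \ref{p:all}, $V_0=V^\al$ for some $\al$. By \eqref{lax}, $V(x,t)=2\cA_1(\al-\eta x+\eta^{(k)}t)$ solves \eqref{kdv}, and part (a) with $k+1$ in place of $k$ gives it $2k+1$ continuous derivatives in $x$. A continuous function on a compact torus is uniformly almost periodic along a linear flow.
\end{proof}

\section{Weyl functions and Darboux transformations}

We assume the hypotheses of Theorem \ref{t:main} from now on. We write $z=-\ka^2$ with $\ka\ge0$, and we shall often use
\begin{equation}\label{geom}
\frac1{\xi-z}=-\sum_{n=0}^{N-1}\frac{\xi^n}{z^{n+1}}+\frac1{z^N}\,\frac{\xi^N}{\xi-z}.
\end{equation}

\subsection{The gap length condition}

To a divisor $D$ we attach
\begin{equation}\label{R}
R(\la)=R_D(\la)=\frac{i}{2\mu}\,r(\la),\qquad r(\la)=\prod_j\frac{\la-\la_j}{\sqrt{(\la-a_j)(\la-b_j)}} .
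\end{equation}
This is the Herglotz function with boundary argument $\pi/2$ on $E$, $\pi$ on the intervals $(a_j,\la_j)$, and $0$ elsewhere. Recall that the boundary argument determines a Herglotz function up to a positive factor. If $\la_j\in(a_j,b_j)$, let $w_j>0$ be the mass at $\la_j$ of the measure representing the Herglotz function $-1/R$. Otherwise let $w_j=0$. Put
\begin{equation}\label{m}
T(\la)=\frac12\sum_j\frac{\ep_jw_j}{\la_j-\la},\qquad m_\pm=-\frac1{2R}\pm T .
\end{equation}

\begin{lemma}\label{l:exp}
We have $\sum w_j<\infty$. As $z\to-\infty$, uniformly in $D$,
\begin{equation}\label{exp}
r(z)=\sum_{n=0}^k\cA_nz^{-n}+o(\ka^{-2k-1}),\qquad T(z)=\sum_{n=1}^kT_nz^{-n}+o(z^{-k}),
\end{equation}
where $\cA_n$ and $T_n$ are bounded real functions of $D$, and $\cA_0=1$.
\end{lemma}

Corollary \ref{c:chi} will show that these $\cA_n$ are those of \eqref{An}.

\begin{proof}
Let $X$ be the union of the intervals $(\sqrt{\la_j},\sqrt{b_j})$ and $(-\sqrt{\la_j},-\sqrt{a_j})$. As in \cite[\S4.5]{EVY}, consider the Herglotz function
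\[
Z(\mu)=\exp\int_X\frac{\dd s}{s-\mu}=\prod_j\frac{(\mu-\sqrt{b_j})(\mu+\sqrt{a_j})}{\mu^2-\la_j},\qquad Z(\mu)Z(-\mu)=r(\mu^2)^{-2}.
\]
The set $X$ lies in $\{s:s^2\notin E\}$, which does not depend on $D$, and on which $s^{2k}$ is integrable. By \eqref{geom} and dominated convergence, $\log Z(i\ka)$ equals a polynomial in $1/(i\ka)$ with bounded real coefficients, up to an error $o(\ka^{-2k-1})$ that is uniform in $D$. The same then holds for $Z(i\ka)$. Since $\log r(z)=-\log|Z(i\ka)|$, the first expansion follows.

Let $\rho$ be the measure representing $Z$. With bounded coefficients $t_n$ and a uniform error,
\[
\int\frac{\dd\rho(s)}{s^2-z}=\frac{\Im Z(i\ka)}\ka=-\sum_{n=0}^kt_nz^{-n-1}+o(z^{-k-1}).
\]
By \eqref{geom} and monotone convergence we find successively that $\int s^{2n}\dd\rho=t_n$ for $n\le k$, and then that
\begin{equation}\label{tail}
\int\frac{s^{2k+2}}{s^2-z}\,\dd\rho(s)\to0\quad\text{uniformly in }D .
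\end{equation}
Let $\rho_j^\pm=\rho(\{\pm\sqrt{\la_j}\})$. Comparing the double poles in $Z(\mu)Z(-\mu)=-1/(4\la R^2)$ gives, for $\la_j\in(a_j,b_j)$,
\[
w_j=4\la_j(\rho_j^+\rho_j^-)^{1/2}\le2\la_j(\rho_j^++\rho_j^-).
\]
Hence $\sum w_j\la_j^{n-1}\le2t_n$ for $1\le n\le k$. Now expand $T$ by \eqref{geom} with $N=k$. The remainder is at most $|z|^{-k}$ times the integral in \eqref{tail}.
\end{proof}

In particular, uniformly in $D$,
\begin{equation}\label{masym}
m_\pm(z)=-\frac{\ka}{r(z)}\pm T(z)=-\ka-\frac{\cA_1}\ka+o(\ka^{-1}).
\end{equation}

\begin{definition}\label{d:pair}
A \emph{Weyl pair} with divisor $D$ consists of Herglotz functions $m_\pm$, meromorphic in $\cS_+$, such that
\begin{itemize}
\item[(i)] $m_++m_-=-1/R_D$, and $m_\pm(z)=-\ka+o(1)$ as $z\to-\infty$;
\item[(ii)] $m_-=-\overline{m_+}$ a.e.\ on $E$;
\item[(iii)] the poles of $m_\pm$ in $\cS_+$ are the points $\la_j\in(a_j,b_j)$ with $\ep_j=\pm1$.
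\end{itemize}
\end{definition}

The functions \eqref{m} form such a pair. Indeed, adding $\pm T$ doubles or cancels each mass $w_j/2$ of $-1/(2R)$, and a.e.\ on $E$ the function $T$ is real while $R$ is imaginary. In any Weyl pair, $m_\pm$ increase on $\bbR_-$ and have a negative sum there. So they have finite limits $m_\pm(0)$, and $m_+(0)+m_-(0)\le0$.

\subsection{The Darboux identity}

For $z<0$ let $d_z=\sqrt{(\la-z)\Phi_z}$, the branch being chosen so that $d_z(\la)/(\la-z)>0$ on $\bbR_-$. Let $d_0=i\mu$. Denote the character of $d_z$ by $\delta_z$, so that $\delta_0=\fj$. If $z<-1$, the loops $\gamma_j$ avoid $(-\infty,z]$, and therefore
\begin{equation}\label{delta}
\delta_z=\tfrac12\per G(\cdot,z)\pmod 1 .
\end{equation}

\begin{theorem}\label{t:darboux}
Let $m_\pm$ be a Weyl pair with divisor $D$, and let $\al=\al(D)$. Then
\begin{align}
m_+(\la)-m_+(z)&=d_z(\la)\,\frac{e(\la,\al-\delta_z)}{e(\la,\al)},&&z\le0,\label{D1}\\
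m_+(\la)+m_-(z)&=\frac{z-\la}{d_z(\la)}\,\frac{e(\la,\al+\delta_z)}{e(\la,\al)},&&z<0.\label{D2}
\end{align}
\end{theorem}

\begin{proof}
Let $h=m_+(z)$ and $u_\pm=m_\pm\mp h$. We compute the product and the quotient of $u_+$ and $u_-$.

The function $R^*=-Ru_+u_-$ is Herglotz, since $-1/R^*=-1/u_+-1/u_-$. It has no poles in $\cS_+$ by (iii), and it is imaginary a.e.\ on $E$ by (ii). On $\bbR_-$ it has the sign of $\la-z$: for $z<0$ because it increases and vanishes at $z$, and for $z=0$ because $u_\pm<0$. It increases in each gap, so it is negative to the left and positive to the right of some $\la_j^*\in[a_j,b_j]$. The boundary argument of $R^*$ is now known, and (i) fixes the positive factor. We obtain
\begin{equation}\label{prod}
u_+u_-=(z-\la)\prod_j\frac{\la-\la_j^*}{\la-\la_j}.
\end{equation}

The two functions $(\la-\la_j)^{(1\pm\ep_j)/2}u_\pm$ are analytic on $(a_j,b_j)$. By \eqref{prod} they can vanish there only at $\la_j^*$, and if $\la_j^*\in(a_j,b_j)$, exactly one of them does, to first order. Let $\ep_j^*=\pm1$ accordingly, and let $D^*=\{(\la_j^*,\ep_j^*)\}$. In the $j$-th gap, $u_+/u_-$ then has the zeros and poles of $(\la-\la_j^*)^{\ep_j^*}(\la-\la_j)^{-\ep_j}$. Elsewhere in $\cS_+$ it has none, except for a simple zero at $z$ when $z<0$. This quotient belongs to $\cB$ by Theorem \ref{t:SY}(i), and it is unimodular a.e.\ on $E$. So its outer factor is constant, and
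\begin{equation}\label{quot}
\Bigl|\frac{u_+}{u_-}\Bigr|=|\Phi_z|\prod_j|\Phi_{\la_j^*}|^{\ep_j^*}\,|\Phi_{\la_j}|^{-\ep_j}.
\end{equation}

Multiplying \eqref{quot} by the modulus of \eqref{prod}, we see that $u_+$ and $d_z\,e(\cdot,D^*)/e(\cdot,D)$ have the same modulus. They also have the same sign on $\bbR_-$, so they are equal. As $u_+$ is single-valued, $\al(D^*)=\al-\delta_z$. This is \eqref{D1}.

For \eqref{D2} take $h=-m_-(z)$. The zero at $z$ now belongs to $u_-$, so $\Phi_z$ is replaced by $\Phi_z^{-1}$ in \eqref{quot}, and $u_+<0$ on $\bbR_-$. Nothing else changes.
\end{proof}

Letting $z\to-\infty$ in \eqref{D1} gives
\begin{equation}\label{mlim}
m_+(\la)=\lim_{z\to-\infty}\Bigl(d_z(\la)\frac{e(\la,\al-\delta_z)}{e(\la,\al)}-\ka\Bigr),\qquad\la<0 .
\end{equation}
Thus \eqref{m} is the \emph{only} Weyl pair with divisor $D$. We denote it by $m_\pm(\la,\al)$.

\begin{corollary}\label{c:chi}
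The functions $m_\pm$, $R$ and $T$ are continuous on $\bbR_-\times\Ga^*$. The function $m_+(0,\cdot)$ and the coefficients in \eqref{exp} are continuous on $\Ga^*$. The relations \eqref{chi} and \eqref{An} hold.
\end{corollary}

\begin{proof}
By \eqref{masym} the limit \eqref{mlim} is uniform in $\al$. So $m_+$ is continuous in $\al$, and then so are $m_-$, by \eqref{D2}, and $m_+(0,\cdot)$, by \eqref{D1}. Monotonicity in $\la$ makes $m_\pm$ jointly continuous, and $R$ and $T$ are expressed through them. The coefficients in \eqref{exp} are, successively, uniform limits of continuous functions. Finally, \eqref{D1} with $z=0$ reads
\begin{equation}\label{ratio}
\frac{e(\la,\al+\fj)}{e(\la,\al)}=\frac{m_+(\la)-m_+(0)}{i\mu}=\frac1{r(\la)}+\frac{T(\la)-m_+(0)}{i\mu}.
\end{equation}
Now \eqref{exp} gives \eqref{chi}. The even powers of $1/\mu$ come from $1/r$ alone, which is \eqref{An}.
\end{proof}

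\begin{corollary}\label{c:darboux}
Let $z<0$ and $\beta=\al-\delta_z$. Then
\begin{gather}
\bigl(m_+(\la,\al)-m_+(z,\al)\bigr)\bigl(m_+(\la,\beta)+m_-(z,\beta)\bigr)=z-\la,\label{D3}\\
m_+(z,\al)=m_-(z,\beta),\qquad(\pd_\la m_+)(z,\al)=R(z,\beta).\label{D4}
\end{gather}
\end{corollary}

\begin{proof}
Multiply \eqref{D1} at $\al$ by \eqref{D2} at $\beta$ to get \eqref{D3}. As $\la\to-\infty$, its left side is $-\la+i\mu\bigl(m_-(z,\beta)-m_+(z,\al)\bigr)+o(\mu)$, which gives the first formula in \eqref{D4}. For the second, divide by $\la-z$ and let $\la\to z$.
\end{proof}

Formula \eqref{D3} is the familiar action of a Darboux transformation on a Weyl function.

\section{Abelian integrals and the Baker--Akhiezer function}

\subsection{The Green function as a generating function}

\begin{lemma}\label{l:green}
Assume only {\rm(R)} and {\rm($k$-GLC)}. As $z\to-\infty$, locally uniformly in $\la\in\cS_+$,
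\begin{equation}\label{N}
N_z(\la):=\ka\,\pd_zG(\la,z)=-\sum_{n=0}^kM^{(n)}(\la)z^{-n-1}+o(z^{-k-1}).
\end{equation}
Consequently $\per N_z=-\sum_{n=0}^k\eta^{(n)}z^{-n-1}+o(z^{-k-1})$ in each coordinate.
\end{lemma}

\begin{proof}
For $\la\notin\bbR_+$, the function $G(\la,\zeta^2)-\log\bigl|\frac{\zeta-\bar\mu}{\zeta-\mu}\bigr|$ is bounded and harmonic in $\Im\zeta>0$, and continuous up to $\bbR$. The Poisson formula at $\zeta=i\ka$ gives
\begin{equation}\label{poisson}
G(\la,z)=2\Im\arctan\frac\mu\ka+\frac2\pi\int_{\bbR_+\setminus E}G(\xi,\la)\,\dd\arctan\frac{\sqrt\xi}\ka .
\end{equation}
For $\la$ in a compact subset of $\cS_+$ we have $G(\xi,\la)\le C+\log^+|\xi-\la|^{-1}$. So \eqref{poisson} extends by continuity to the gaps, and we may apply $\ka\pd_z=-\frac12\pd_\ka$ under the integral:
\[
N_z(\la)=\Im\frac\mu{\la-z}+\frac1\pi\int_{\bbR_+\setminus E}G(\xi,\la)\,\dd\frac{\sqrt\xi}{\xi-z}.
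\]
Insert \eqref{geom} with $N=k+1$ in both terms. By \eqref{Mn} this gives the sum in \eqref{N}, plus $z^{-k-1}$ times
\[
\Im\frac{\mu^{2k+3}}{\la-z}+\frac1\pi\int_{\bbR_+\setminus E}G(\xi,\la)\,\dd\frac{\xi^{k+\frac32}}{\xi-z}.
\]
The last measure has density between $0$ and $(k+\frac32)\frac{\xi}{\xi-z}\,\xi^{k-\frac12}$. By ($k$-GLC), the bound on $G$ and dominated convergence, the expression tends to $0$ locally uniformly. Locally uniform limits preserve harmonicity and periods, so the $M^{(n)}$ are harmonic and the last claim follows.
\end{proof}

\begin{remark}\label{r:pw}
For $\la\in(a_j,b_j)$, formula \eqref{poisson} with $\ka=1$ gives $G(\la,-1)\le2M(\la)\le2M(c_j)$. Hence (PW$_M$) implies (PW).
\end{remark}

\subsection{Differentiation on the character group}

For $F,g\in C(\Ga^*)$ and $v\in\bbR^\infty$, the relation $\pd_vF=g$ is equivalent to
\begin{equation}\label{int}
F(\al+tv)-F(\al)=\int_0^tg(\al+sv)\,\dd s\qquad\text{for all }\al,\ t .
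\end{equation}

\begin{lemma}\label{l:soft}
{\rm(i)} A family of relations $\pd_{v_z}F=g_z$, or $\pd_vF_z=g_z$, may be expanded termwise. That is, if the two objects that depend on $z$ have expansions in powers of $1/z$ up to $o(z^{-N})$, in the topologies of $\bbR^\infty$ and $C(\Ga^*)$, then their coefficients satisfy the same relation.

{\rm(ii)} Let $\delta_z$ be a curve in $\bbR^\infty$ with $C^1$ coordinates, let $F\in C(\Ga^*)$, and let $g_z(\al)$ be jointly continuous. If $\frac{\dd}{\dd z}F(\al-\delta_z)=g_z(\al-\delta_z)$ for all $\al$ and $z$, then $-\pd_{\dot\delta_z}F=g_z$ for each $z$.
\end{lemma}

\begin{proof}
(i) By \eqref{int}, the pairs $(v,g)$ with $\pd_vF=g$ form a closed real vector space when $F$ is fixed. So do the pairs $(F,g)$ when $v$ is fixed. The leading coefficient is a limit of elements of this space. Subtract it, multiply by $z$, and repeat.

(ii) Fix $z$ and $t$, and put $y=\delta_{z+t/N}-\delta_z$ for large $N$. Integrating the hypothesis from $z$ to $z+t/N$ gives
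\[
F(\beta-y)-F(\beta)=\frac tN\,g_z(\beta)+o(1/N)\qquad\text{uniformly in }\beta\in\Ga^* .
\]
Add these relations for $\beta=\al-ly$, $0\le l<N$. Since $Ny\to t\dot\delta_z$ and $g_z$ is uniformly continuous, the limit is $F(\al-t\dot\delta_z)-F(\al)=\int_0^tg_z(\al-s\dot\delta_z)\,\dd s$.
\end{proof}

\subsection{The differential equations}

By Lemma \ref{l:exp} and Corollary \ref{c:chi}, $r(z)T(z)=\sum_{n=0}^k\cC_nz^{-n}+o(z^{-k})$ in $C(\Ga^*)$, with $\cC_0=0$. The next proposition is the central step.

\begin{proposition}\label{p:flows}
For $\la<0$ and $0\le n\le k$,
\begin{equation}\label{flows}
-\pd_{\eta^{(n)}}\log e(\la,\cdot)=M^{(n)}(\la)+\sum_{l=0}^n\la^{n-l}\bigl(\cA_l\,m_+(\la,\cdot)-\cC_l\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $F=\log e(\la,\cdot)$ and $z<\min(\la,-1)$. The logarithm of \eqref{D1} is
\[
F(\al-\delta_z)=F(\al)+\tfrac12G(\la,z)-\tfrac12\log(\la-z)+\log\bigl(m_+(\la,\al)-m_+(z,\al)\bigr).
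\]
Differentiate in $z$ and use \eqref{D3} and \eqref{D4}. With $\beta=\al-\delta_z$,
\[
\frac{\dd}{\dd z}F(\al-\delta_z)=\tfrac12\pd_zG(\la,z)+\frac{\frac12+R(z,\beta)\bigl(m_+(\la,\beta)+m_-(z,\beta)\bigr)}{\la-z}.
\]
Here $\frac12+Rm_-=-RT$ by \eqref{m}. Apply Lemma \ref{l:soft}(ii) to the curve \eqref{delta} and multiply by $2\ka$. Since $2\ka\dot\delta_z=\per N_z$ and $2\ka R(z)=r(z)$, we get
\[
-\pd_{\per N_z}F=N_z(\la)+\frac{r(z)m_+(\la)-r(z)T(z)}{\la-z}\qquad\text{on }\Ga^* .
\]
By Lemmas \ref{l:exp} and \ref{l:green}, both $\per N_z$ and the right side have expansions up to $o(z^{-k-1})$. By Lemma \ref{l:soft}(i) we may compare the coefficients of $-z^{-n-1}$, and this is \eqref{flows}.
\end{proof}

On $\Ga^*$ we let a prime denote $-\pd_\eta$, so that it becomes $\pd_x$ along the orbit $\al-\eta x$. Put $V=2\cA_1$. The case $n=0$ of \eqref{flows} is
\begin{equation}\label{xflow}
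(\log e)'=M+m_+ .
\end{equation}

\begin{proposition}\label{p:riccati}
For $\la<0$,
\begin{equation}\label{ric}
m_+'=V-\la-m_+^2,\qquad R'=2RT .
\end{equation}
For $0\le n\le k$, the function $\cA_n$ has $2(k-n)+1$ continuous derivatives along $\eta$, and $\cC_n=\frac12\cA_n'$. For $1\le n\le k$, it is the Gelfand--Dikii polynomial $r_n$ of $V$.
\end{proposition}

\begin{proof}
Differentiate \eqref{D1} along $\eta$ by means of \eqref{xflow}, and then use \eqref{D3} and \eqref{D4}. Omitting the argument $\al$, we get
\begin{align*}
\bigl(m_+(\la)-m_+(z)\bigr)'&=\bigl(m_+(\la)-m_+(z)\bigr)\bigl(m_+(\la,\al-\delta_z)-m_+(\la)\bigr)\\
&=z+m_+(z)^2-\la-m_+(\la)^2 .
\end{align*}
By \eqref{masym}, $m_+(z)+\ka\to0$ and $z+m_+(z)^2\to V$ uniformly as $z\to-\infty$. This gives the first equation. Next, \eqref{D2} at $\la=z$ shows that $R(z,\al)$ equals $e(z,\al)/e(z,\al+\delta_z)$ times a factor independent of $\al$. By \eqref{xflow} and \eqref{D4},
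\[
(\log R(z,\al))'=m_+(z,\al)-m_+(z,\al+\delta_z)=m_+(z,\al)-m_-(z,\al)=2T(z,\al).
\]
Thus $r'=2rT$, and Lemma \ref{l:soft}(i) gives $\cA_n'=2\cC_n$ for $n\le k$.

We now have $R'=2Rm_++1$, so $R''$ exists. Substituting $m_+=(R'-1)/(2R)$ into the first equation of \eqref{ric} shows that $r=r(z)$ satisfies \eqref{gd}, that is,
\[
r''=\frac{(r')^2+4Vr^2+4z(1-r^2)}{2r}.
\]
The right side has an expansion up to $o(z^{-k+1})$. Give $\cA_l$ the weight $2l$ and $\cA_l'$ the weight $2l+1$. By Lemma \ref{l:soft}(i), $\cA_n''$ exists for $n\le k-1$, and it is a polynomial of weight $2n+2$ in the $\cA_l$ and $\cA_l'$. Therefore every such polynomial of weight $w\le2k$ is differentiable, and its derivative is a polynomial of weight $w+1$. Starting from $\cA_n$, we can differentiate $2(k-n)+1$ times. Finally, the coefficients of $z^0,\dots,z^{-k+1}$ in \eqref{gd} are the recursion that defines $r_1,\dots,r_k$.
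\end{proof}

Corollary \ref{c:chi} and Proposition \ref{p:riccati} prove part (a) of Theorem \ref{t:main}. Put $A=\sum_{n=0}^k\cA_n\la^{k-n}$.

\begin{theorem}\label{t:BA}
For every $p\in\cR$ and $\al\in\Ga^*$, the Baker--Akhiezer function
\[
\Psi(x,t)=e^{i\theta(p)x+i\theta^{(k)}(p)t}\,e(p,\al-\eta x-\eta^{(k)}t)
\]
satisfies
\begin{equation}\label{BA}
-\Psi_{xx}+V\Psi=\la\Psi,\qquad\Psi_t=A\Psi_x-\tfrac12A'\Psi,
\end{equation}
where $V$, $A$ and $A'$ are evaluated at $\al-\eta x-\eta^{(k)}t$. For $\la<0$, also $\Psi_x=m_+\Psi$.
\end{theorem}

\begin{proof}
By \eqref{ratio}, the function $\tilde e=m_+e$ equals $m_+(0,\al)e(p,\al)+i\mu\,e(p,\al+\fj)$. So it is analytic in $p$ and jointly continuous. On $\bbR_-$ we have $M^{(n)}=-i\theta^{(n)}$, and Propositions \ref{p:flows} and \ref{p:riccati} give
\[
e'+i\theta e=\tilde e,\qquad \tilde e'+i\theta\tilde e=(V-\la)e,\qquad -\pd_{\eta^{(k)}}e+i\theta^{(k)}e=A\tilde e-\tfrac12A'e .
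\]
In the integrated form \eqref{int}, these are identities between analytic functions of $p$. Hence they hold on all of $\cR$.
\end{proof}

\section{The functional model and the KdV hierarchy}

Write $\psi_p(x)=\Psi(x,0)$, so that $(\cF_\al\hat f)(p)=\int_0^\infty\psi_p\hat f\,\dd x$. The function $\Psi$ and its derivatives in \eqref{BA} are $O(e^{-M(\la)x})$, locally uniformly in $t$, and $M(\la)>0$. In particular $\psi_p$ is the Weyl solution of $L_\al$ at $+\infty$, and $m_+(\cdot,\al)$ is the corresponding Weyl function.

\subsection{The Fourier transform}\label{s:fourier}

\begin{proof}[Proof of Theorem \ref{t:main}{\rm(b)}]
For $\hat f\in C_c^2(0,\infty)$, \eqref{op1} follows from \eqref{BA} by integrating by parts. For $\hat f\in C_c^\infty(0,\infty)$, repeated use of \eqref{op1} and one more integration by parts give
\[
\cF_\al P_\al^{(k)}\hat f=i\int_0^\infty\psi_p\bigl(A\hat f'+\tfrac32A'\hat f\bigr)\dd x=-i\int_0^\infty\bigl(A\psi_p'-\tfrac12A'\psi_p\bigr)\hat f\,\dd x .
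\]
Both identities extend by density to the stated Sobolev spaces. By \eqref{BA},
\[
-i\bigl(A\psi_p'-\tfrac12A'\psi_p\bigr)=-i\Psi_t(\cdot,0)=\bigl(\theta^{(k)}+i\pd_{\eta^{(k)}}\bigr)\psi_p ,
\]
and the derivative exists in $L^2(\bbR_+)$ by the exponential bound. The product rule now gives \eqref{op2}.

To prove unitarity, fix $z<0$, write $e=e(\cdot,\al)$ and $u_\pm=m_\pm\mp m_+(z)$, and put
\[
K_z=e(z)\,\frac{e\,u_+}{\la-z}.
\]
By Theorem \ref{t:SY}(i), $\cB$ contains $u_\pm$, $\la-z$ and all functions $R_D$. It therefore contains the radicand in \eqref{e}, which has no zeros or poles and so is outer. Hence $e\in\cB$. By Definition \ref{d:pair}(iii), $K_z$ and $Ru_-/e$ have no poles, so they are of Smirnov class.

Almost everywhere on $E$ we have $\overline{u_+}=-u_-$, and $|e|^2\,\dd\theta/\dd\xi=-iR$ by \eqref{comb} and \eqref{e}. The function $R^*=-Ru_+u_-$ from the proof of Theorem \ref{t:darboux} is Herglotz and imaginary on $E$. So $|K_z|^2|\dd\theta/\dd\xi|=e(z)^2|\Im R^*|/(\xi-z)^2$ is integrable, and $K_z\in H^2(\al)$. For $f\in H^2(\al)$, the function $F=-fRu_-/e$ is single-valued and of Smirnov class, and
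\[
\langle f,K_z\rangle=\frac{e(z)}{2\pi i}\oint_E\frac{F(\xi)}{\xi-z}\,\dd\xi=e(z)F(z)=f(z).
\]
Here the integral converges absolutely by the Cauchy--Schwarz inequality, so (DCT) applies, and we used $R(z)u_-(z)=-1$. Thus the $K_z$, $z<0$, are reproducing kernels, and their span is dense in $H^2(\al)$.

The span of the Weyl solutions $\psi_z$, $z<0$, is dense in $L^2(\bbR_+)$. Indeed, the half-line eigenfunction expansion takes them to nonzero multiples of $1/(\xi-z)$ \cite[Ch.~9]{Te}, and a measure is determined by its Stieltjes transform. For $\la,z<0$, Green's formula and $\psi_z'(0)=m_+(z)e(z)$ give
\[
\int_0^\infty\psi_\la\psi_z\,\dd x=\frac{(\psi_\la'\psi_z-\psi_\la\psi_z')(0)}{\la-z}=K_z(\la)=\langle K_z,K_\la\rangle ,
\]
the case $\la=z$ following by continuity. So $\psi_z\mapsto K_z$ extends to a unitary operator $U$. Since $(U\hat f)(z)=\langle U\hat f,K_z\rangle=\langle\hat f,\psi_z\rangle=(\cF_\al\hat f)(z)$ for all $z<0$, we have $U=\cF_\al$.
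\end{proof}

\subsection{The Lax equation}

\begin{proof}[Proof of Theorem \ref{t:main}{\rm(c)}]
Proposition \ref{p:riccati} now applies with $k+1$ in place of $k$, so $\cA_0,\dots,\cA_k$ have three continuous derivatives along $\eta$. Fix $\la<0$, and evaluate all functions on $\Ga^*$ at $\al-\eta x-\eta^{(k)}t$. By Theorem \ref{t:BA},
\[
\log\Psi(x,t)-\log\Psi(x,0)=\int_0^tq(x,s)\,\dd s,\qquad q=Am_+-\tfrac12A' .
\]
We may differentiate this twice in $x$, which gives $\pd_tm_+=q'$ and $\pd_tm_+'=q''$. Hence $V=m_+'+m_+^2+\la$ is differentiable in $t$. Eliminating the derivatives of $m_+$ by \eqref{ric}, we find
\[
V_t=q''+2m_+q'=-\tfrac12A'''+2(V-\la)A'+V'A .
\]
Put $Y_n=-\frac12\cA_n'''+2V\cA_n'+V'\cA_n$. The left side does not depend on $\la$, so
\[
Y_n=2\cA_{n+1}'\quad(0\le n<k),\qquad -\pd_{\eta^{(k)}}V=V_t=Y_k=-\KdV_k(V).
\]
For $L=-\pd_x^2+V$, direct computation gives the operator identity $[L,\cA_n\pd_x+\frac32\cA_n']=2L\cA_n'-Y_n$. Since $\cA_0'=0$, the sum telescopes:
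\[
[L,P^{(k)}]=i\sum_{n=0}^kL^{k-n}\bigl(2L\cA_n'-Y_n\bigr)=-iY_k .
\]
This proves \eqref{lax}.
\end{proof}

\subsection{Reflectionless potentials}

The last proposition is needed only for Theorem \ref{t:intro}.

\begin{proposition}\label{p:all}
Let $V_0$ be continuous and bounded below, and let $-\pd_x^2+V_0$ have spectrum $E$ and be reflectionless on $E$. Then $V_0=V^\al$ for some $\al\in\Ga^*$.
\end{proposition}

\begin{proof}
Let $m_\pm$ be the Weyl functions of $V_0$, and let $R=-1/(m_++m_-)$. By standard Weyl theory \cite[Ch.~9]{Te}, $m_\pm(z)=-\ka+o(1)$, and $R$, $Rm_\pm$ and $Rm_+m_-$ are analytic in $\cS_+$. The Herglotz function $R$ is positive on $\bbR_-$, imaginary a.e.\ on $E$, and increasing in the gaps, so it has the form \eqref{R}. Each of its zeros is a pole of exactly one of $m_\pm$, and there are no other poles. Thus $m_\pm$ is a Weyl pair, and by \eqref{mlim} it equals $m_\pm(\cdot,\al)$ for some $\al$.

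We have seen that $m_+(\cdot,\al)$ is the Weyl function of $L_\al$ at $+\infty$. For $\la<0$, the function $\varphi(x)=R(\la,\al-\eta x)/\psi_\la(x)$ decays exponentially at $-\infty$, and $\varphi'/\varphi=2T-m_+=-m_-$ by \eqref{ric}. Its Wronskian with $\psi_\la$ is the constant $-R(m_++m_-)=1$, so $L_\al\varphi=\la\varphi$. Hence $m_-(\cdot,\al)$ is the Weyl function of $L_\al$ at $-\infty$. By the Borg--Marchenko theorem, a Weyl function determines the potential on its half-line, so $V_0=V^\al$.
\end{proof}

\end{document}
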